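\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{T}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\code}{code}

\title{A SPECTRAL GAP FOR AUT-INVARIANT STABLE COMMUTATOR LENGTH ON FREE GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a non-abelian free group of finite rank. We prove that the Aut-invariant stable commutator length of an element of $F$ is either zero or at least $1/696$, whatever the rank. It is zero exactly when the element lies in a proper free factor or is inverted by an automorphism. The proof produces explicit quasimorphisms, which are defined on every group containing $F$ as a normal subgroup. We also show that for a random element of $[F,F]$ of length $L$ the invariant has order $L/\log L$.
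\end{abstract}

\section{Introduction}

Stable commutator length tends to avoid small positive values. Duncan and Howie \cite{DH} showed that it is at least $1/2$ on non-trivial elements of free groups. Gaps depending on the group were found by Calegari and Fujiwara for hyperbolic groups \cite{CF}, and by Bestvina, Bromberg and Fujiwara for mapping class groups \cite{BBF2}. Kawasaki and Kimura \cite{KK} introduced a variant $\scl_{\Aut}$, in which every element $\alpha(x)x^{-1}$ with $\alpha$ an automorphism counts as a commutator. Lower bounds for it require quasimorphisms that are invariant under all automorphisms.

Such quasimorphisms were constructed by Brandenbursky and Marcinkowski on the free group of rank two \cite{BM}, and by Karlhofer on free products of two freely indecomposable groups other than the infinite dihedral group \cite{Kar}. Fournier-Facio and Wade \cite{FW} obtained them for a large class of groups that includes all non-abelian free groups of finite rank. Their proof for free groups rests on the acylindrical hyperbolicity of the automorphism group \cite{GH}, and it gives no uniform lower bound for the positive values of $\scl_{\Aut}$. In rank two the automorphism group is commensurable with a mapping class group, so the methods of \cite{BBF2} are available. In each higher rank the existence of a gap was, to our knowledge, open.

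We show that there is a gap and that it does not depend on the rank. Throughout, $F$ is a free group of finite rank $n\geq 2$. An element of $F$ is \textit{filling} if it lies in no proper free factor. The following is our main result.

\begin{T}\label{T1}
Let $g\in F$. If $g$ is filling and no automorphism of $F$ sends $g$ to $g^{-1}$, then
\[
\scl_{\Aut}(g)\geq \frac{1}{696}.
\]
In all other cases $\scl_{\Aut}(g)=0$.
\end{T}

We have not tried to optimise the constant. The lower bound comes from a quasimorphism on $\Aut(F)$ itself, and the construction works in any extension of $F$.

\begin{T}\label{T2}
Let $G$ be a group containing $F$ as a normal subgroup. Let $g\in F$ be filling and not conjugate in $G$ to $g^{-1}$. Then there is a homogeneous quasimorphism $\phi\colon G\to\R$ of defect at most $348$ which satisfies $\phi(g)\geq 1$ and vanishes on all proper free factors of $F$. In particular, $\scl_G(g)\geq 1/696$.
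\end{T}

The idea is to count long powers of all automorphic images of $g$ at once. This is possible because the number of periods for which a line follows the axis of a filling element is independent of the basis, up to an error of five (Proposition \ref{twist}). A bound of this kind goes back to Clay and Pettet \cite{CP}, who showed that large twisting around an element makes it short somewhere in Outer space. We give a direct proof with an explicit constant. We then deduce that the axes of different automorphic images share fewer than seven periods of either one, however different their lengths are. This lets us add up large projections, as in \cite{BBF1,HO}. A related use of powers of filling elements appears in the work of Bestvina, Bridson and Wade on the free factor graph of $\Aut(F)$ \cite{BBW}.

We draw two further consequences in Section 6. The first extends the gap from elements to integral chains, in the dual form given by the generalised mixed Bavard duality (see \cite{KKMMM}).

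\begin{cor}\label{chains}
Let $c=\sum k_ig_i$ be a finite formal sum with $k_i\in\mathbb Z$ and $g_i\in F$. Either every homogeneous Aut-invariant quasimorphism on $F$ vanishes on $c$, or there is one of defect at most $348$ whose value on $c$ is at least $1$.
\end{cor}

\begin{cor}\label{small}
Let $g\in F$ be filling and not a proper power, and let $N\geq 42$. In every basis of $F$, the cyclically reduced words among the elements $\alpha(g)^{\pm N}$, $\alpha\in\Aut(F)$, satisfy the small cancellation condition $C'(1/6)$. Every non-trivial element of the characteristic subgroup that they normally generate is filling.
\end{cor}

The successive numbers of periods along a line form a sequence that is preserved by all automorphisms. It can play the role of the codes that Karlhofer \cite{Kar} attaches to elements of a free product. Counting patterns in it gives the following result, proved in Section 7. The last inequality is due to Calegari and Walker \cite{CW}.

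\begin{T}\label{T3}
There are constants $c_n,C_n>0$ such that a uniformly random element $h\in[F,F]$ of even word length $L$ satisfies
\[
c_n\frac{L}{\log L}\leq \scl_{\Aut}(h)\leq \scl_F(h)\leq C_n\frac{L}{\log L}
\]
with probability tending to $1$ as $L\to\infty$.
\end{T}

\section{Preliminaries}

\begin{defi}
The \textit{defect} of a function $\psi\colon G\to\R$ on a group is
\[
D(\psi)=\sup_{x,y\in G}|\psi(xy)-\psi(x)-\psi(y)|.
\]
If it is finite, $\psi$ is a \textit{quasimorphism}. It is \textit{homogeneous} if it restricts to a homomorphism on each cyclic subgroup, and \textit{Aut-invariant} if $\psi\circ\alpha=\psi$ for all $\alpha\in\Aut(G)$.
\end{defi}

\begin{lemma}[{\cite[Chapter 2]{Cal}}]\label{homog}
For a quasimorphism $\psi$, the limit $\bar\psi(x)=\lim_k\psi(x^k)/k$ is a homogeneous quasimorphism with $|\bar\psi-\psi|\leq D(\psi)$ and $D(\bar\psi)\leq 2D(\psi)$. Homogeneous quasimorphisms are invariant under conjugation.
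\end{lemma}

We identify $F$ with the group of inner automorphisms. A homogeneous quasimorphism on $\Aut(F)$ then restricts to an Aut-invariant one on $F$.

\begin{defi}
For $g\in F$ let $\cl_{\Aut}(g)$ be the least number of factors in an expression of $g$ as a product of elements $\alpha(x)x^{-1}$ with $\alpha\in\Aut(F)$ and $x\in F$. Put $\scl_{\Aut}(g)=\lim_k\cl_{\Aut}(g^k)/k$. The ordinary stable commutator length $\scl_G$ of a group $G$ is defined in the same way from commutators. It is infinite on elements with no positive power in $[G,G]$.
\end{defi}

Taking $\alpha$ to be inner shows that $\scl_{\Aut}\leq\scl_F$.

\begin{example}\label{vanish}
Suppose that $g\in A$, where $F=A*B$ and $B\neq1$. Let $b$ belong to a basis of $B$. There is an automorphism $\alpha$ with $\alpha(b)=g^kb$, so $\cl_{\Aut}(g^k)\leq1$ for all $k$. In particular $\cl_{\Aut}$ is finite on all of $F$. If instead $\alpha(g)=g^{-1}$ for some $\alpha$, then $g^{2k}=\alpha(g^{-k})g^k$. In both cases $\scl_{\Aut}(g)=0$.
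\end{example}

\begin{lemma}[{\cite{Bav}, \cite[Lemma 2.1]{KK}}]\label{bavard}
A homogeneous quasimorphism $\phi$ on $G$ satisfies $|\phi(g)|\leq 2D(\phi)\scl_G(g)$ whenever $\scl_G(g)$ is finite. A homogeneous Aut-invariant quasimorphism $\phi$ on $F$ satisfies $|\phi(g)|\leq 2D(\phi)\scl_{\Aut}(g)$ for all $g\in F$.
\end{lemma}

All our quasimorphisms arise as follows.

\begin{lemma}\label{cocycle}
Let $G$ act on a set $P$. Let $c\colon P\times P\to\R$ be antisymmetric and $G$-invariant, and assume that
\[
|c(\xi_1,\xi_2)+c(\xi_2,\xi_3)+c(\xi_3,\xi_1)|\leq D
\]
for all distinct $\xi_1,\xi_2,\xi_3\in P$. Then $\psi(x)=c(\xi,x\xi)$ has defect at most $D$ for each $\xi\in P$, and $\bar\psi$ does not depend on $\xi$.
\end{lemma}

\begin{proof}
By antisymmetry the inequality also holds when two of the points coincide. Applying it to $\xi,x\xi,xy\xi$ bounds the defect. Applying it twice and using $c(\xi,\xi')=c(x\xi,x\xi')$ gives $|c(\xi,x\xi)-c(\xi',x\xi')|\leq2D$.
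\end{proof}

A \textit{Cayley tree} is the Cayley graph of $F$ with respect to some basis. The boundary of each Cayley tree is identified with $\partial F$, and we write $(\xi,\eta)$ for the line joining two boundary points. The group $\Aut(F)$ permutes the Cayley trees and acts on $\partial F$, extending the action of $F$ by translations.

An element $u\neq1$ translates a line $A_u=(u^-,u^+)$ of a Cayley tree $T$ towards $u^+$ by a distance $|u|_T$. We call this distance a \textit{period} of $u$, and we put $\|u\|=\min_T|u|_T$. Axes of elements that do not commute have no common endpoint. Since free factors are closed under taking roots, non-trivial powers and roots of filling elements are filling.

\begin{example}\label{squares}
Let $a_1,\dots,a_n$ be a basis. Then $a_1^2\cdots a_n^2$ is filling. Indeed, killing it gives the fundamental group of a closed aspherical surface, which is neither free nor a non-trivial free product.
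\end{example}

\begin{defi}
Let $u\neq1$ and $\xi,\eta\in\partial F\setminus\{u^-,u^+\}$. The \textit{twist} $\tau^T_u(\xi,\eta)$ is the signed distance from the projection of $\xi$ to the projection of $\eta$ on the axis $A_u\subset T$, divided by $|u|_T$.
\end{defi}

Twists are additive: $\tau^T_u(\xi,\eta)+\tau^T_u(\eta,\zeta)=\tau^T_u(\xi,\zeta)$. The number $|\tau^T_u(\xi,\eta)|$ is the length of $A_u\cap(\xi,\eta)$ measured in periods of $u$.

\section{Twisting around filling elements}

\begin{prop}\label{twist}
Let $g$ be filling and let $T,T'$ be Cayley trees. Then for all $\xi,\eta\in\partial F\setminus\{g^-,g^+\}$,
\[
|\tau^T_g(\xi,\eta)-\tau^{T'}_g(\xi,\eta)|<5.
\]
\end{prop}

We will fold $T$ onto $T'$ at unit speed everywhere, which is a discrete form of Skora's deformation \cite{Sko}; compare \cite{CP}. Fix $g$ and $T'$, and put $\ell=|g|_{T'}$. For a vertex $z$ of $T'$, let $d(z)$ be its distance to the axis of $g$, and let $p(z)$ be the position of its projection on that axis, increasing towards $g^+$. Set
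\[
\rho^+=d+p,\qquad \rho^-=d-p.
\]
Then $\rho^++\rho^-\geq0$ and $\rho^\pm(gz)=\rho^\pm(z)\pm\ell$. The function $\rho^+$ drops by one along the edge from $z$ towards $g^-$ and rises by one along every other edge at $z$. The same holds for $\rho^-$ and $g^+$.

\begin{defi}
A \textit{tree over $T'$} is a simplicial tree $S$ with a free cocompact action of $F$ and an equivariant map $f\colon S\to T'$ that sends edges to edges. For a vertex $x$ of $S$, let $M^\pm(x)$ be the maximum of $\rho^\pm\circ f$ over the vertices of the ray from $x$ to $g^\mp$. The \textit{excess} of $x$ is
\[
e^\pm(x)=M^\pm(x)-\rho^\pm(f(x))\geq0.
\]
The \textit{fold} $S^\flat$ is the quotient of $S$ obtained by identifying any two edges of $S$ that share a vertex and have the same image in $T'$.
\end{defi}

The maxima exist because $f$ is a quasi-isometry inducing the identity on $\partial F$. Note that $M^\pm(gx)=M^\pm(x)\pm\ell$. If $f$ is injective, both excesses vanish everywhere.

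\begin{lemma}\label{fold}
Let $S$ be a tree over $T'$.
\begin{enumerate}
\item $S^\flat$ is a tree over $T'$. It has fewer orbits of edges than $S$, unless $f$ is injective.
\item If $x^\flat$ is the image of a vertex $x$, then $e^\pm(x^\flat)=\max\{e^\pm(x)-1,0\}$.
\item The vertices of the axis of $g$ in $S^\flat$ lift to the axis of $g$ in $S$ by an increasing map that commutes with $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $S/F\to T'/F$ is a homotopy equivalence of finite graphs. The graph $S^\flat/F$ is obtained by performing finitely many Stallings folds of this map \cite{Sta}, each of which is a homotopy equivalence and removes an edge. If there is nothing to fold, then $f$ is locally injective and hence injective. This proves the first part.

The edges of $S$ lying over a given edge of $S^\flat$ form a subtree. Cut a geodesic ray or line of $S$ into \textit{runs}, that is, maximal subpaths all of whose edges have the same unoriented image in $T'$. Runs are finite because $f$ is proper. Different runs map to different edges of $S^\flat$, since a geodesic meets a subtree in a connected set. A run of odd length crosses its edge in $S^\flat$, and a run of even length returns to where it started. Hence the images of the endpoints of the runs are exactly the vertices of the corresponding geodesic of $S^\flat$, in their natural order. For the third part, lift each vertex of the axis in $S^\flat$ to the last endpoint of a run above it.

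For the second part, consider the ray from $x$ to $g^-$ and call $\rho^+\circ f$ the level. If $e^+(x)=0$, the description above gives $e^+(x^\flat)=0$. Otherwise let $y$ be any vertex of the ray at level $M^+(x)$. Then $y\neq x$, and both neighbours of $y$ on the ray have lower level. They therefore have the same image in $T'$, so $y$ is interior to a run. Thus no endpoint of a run has level $M^+(x)$, and the endpoints of the run through $y$ have level $M^+(x)-1$. It follows that $M^+(x^\flat)=M^+(x)-1$. The argument for $e^-$ is the same.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twist}]
Map $T$ to $T'$ by the identity on the vertex set $F$, sending edges to geodesics. After subdivision, $T$ becomes a tree $S_0$ over $T'$. Put $S_{i+1}=S_i^\flat$, and denote all the maps to $T'$ by $f$. By Lemma \ref{fold} there is a least $s\geq0$ such that $f$ is injective on the axis of $g$ in $S_s$. We order all axes of $g$ towards $g^+$.

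First we bound the excess from above. Let $S$ be the minimal invariant subtree of $S_s$. The axis of $g$ projects to a loop of length $\ell$ in $S/F$. This loop crosses every edge, because otherwise $g$ would lie in a proper free factor. So $S$ has at most $\ell$ orbits of edges, and its map to $T'$ becomes injective after at most $\ell-1$ folds. By Lemma \ref{fold} the excesses of the vertices of $S$ are at most $\ell-1$. Consequently
\begin{equation}\label{upper}
e^\pm(x)\leq s+\ell-1\quad\text{for every vertex $x$ of $S_0$ whose image in $S_s$ lies in $S$.}
\end{equation}

Second, we find vertices $x_-\leq x_+<gx_-$ on the axis in $S_0$ such that
\begin{equation}\label{lower}
M^+(x_+)+M^-(x_-)\geq 2s-1.
\end{equation}
If $s=0$, any choice with $x_-=x_+$ will do. Let $s\geq1$. If $e^+$ vanished on the whole axis in $S_{s-1}$, then $\rho^+\circ f$ would be strictly increasing along it, contrary to the minimality of $s$. So $e^+(y_+)>0$ for some vertex $y_+$ of this axis. Likewise $e^-(y_-)>0$ for some vertex $y_-$. After translating $y_+$ by a power of $g$ we have $y_-\leq y_+<gy_-$. Then
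\[
M^+(y_+)+M^-(y_-)\geq \rho^+(f(y_+))+1+\rho^-(f(y_+))\geq1.
\]
Lift $y_\pm$ to vertices $x_\pm$ of $S_0$ using the third part of Lemma \ref{fold}. Since $e^\pm(y_\pm)>0$, the second part gives $M^\pm(x_\pm)=M^\pm(y_\pm)+s-1$. This proves \eqref{lower}.

Now let $\pi$ and $\pi'$ be the projections to the axes of $g$ in $S_0$ and $T'$, and put $t=\tau_g^{T'}(\xi,\eta)$. The line $(\eta,g^+)$ of $S_s$ lies in $S$ and contains a vertex above $\pi'(\eta)$. That vertex is the image of a vertex $x$ on the line $(\eta,g^+)$ of $S_0$. The ray from $x$ to $g^-$ passes through $\pi(\eta)$, so \eqref{upper} gives
\[
M^+(\pi(\eta))\leq M^+(x)\leq p(\pi'(\eta))+s+\ell-1.
\]
In the same way $M^-(\pi(\xi))\leq-p(\pi'(\xi))+s+\ell-1$. Let $j$ be the largest integer with $g^jx_+\leq\pi(\eta)$, and let $k$ be the smallest integer with $g^kx_-\geq\pi(\xi)$. Along the axis, $M^+$ is non-decreasing and $M^-$ is non-increasing. Together with \eqref{lower} this yields
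\[
2s-1+(j-k)\ell\leq M^+(\pi(\eta))+M^-(\pi(\xi))\leq t\ell+2s+2\ell-2.
\]
Hence $j-k<t+2$. On the other hand $\pi(\eta)<g^{j+2}x_-$ and $\pi(\xi)>g^{k-1}x_-$, so
\[
\tau^T_g(\xi,\eta)<j-k+3<t+5.
\]
Exchanging $\xi$ and $\eta$ gives the other inequality.
\end{proof}

The proposition allows us to measure an overlap in whichever basis is most convenient.

\begin{lemma}\label{overlap}
Let $u$ be filling and let $v\in F$ not commute with $u$. Assume that $v$ is not filling, or that $\|v\|\leq\|u\|$. Then in every Cayley tree the projection of $A_v$ to $A_u$ is shorter than $7$ periods of $u$.
\end{lemma}

\begin{proof}
The projection is a single vertex or the segment $A_u\cap A_v$, and its length in periods is $|\tau^T_u(v^-,v^+)|$. By Proposition \ref{twist} it suffices to find one tree in which this is at most $2$.

If $v$ is not filling, choose a basis in which $v$ omits a letter. This letter labels no edge of $A_v$, but it occurs in every period of $A_u$. So the intersection is shorter than one period.

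If $\|v\|\leq\|u\|$, choose $T$ with $|v|_T=\|v\|$, so that $|v|_T\leq|u|_T$. Suppose that $A_u\cap A_v$ has length at least $|u|_T+|v|_T$. After inverting $v$ if necessary, both elements translate this segment in the same direction. Its initial vertex $x$ then satisfies $uvx=vux$, so $uv=vu$, a contradiction.
\end{proof}

\begin{lemma}\label{shield}
Let $v$ be filling, let $u$ not commute with $v$, and let $\eta,\eta'\in\partial F\setminus\{u^\pm,v^\pm\}$. Assume that in some Cayley tree $T$ the four twists $\tau^T_v(u^\pm,\eta)$, $\tau^T_v(u^\pm,\eta')$ are all at least $5$, or all at most $-5$. Then $\eta$ and $\eta'$ have the same projection to $A_u$ in every Cayley tree.
\end{lemma}

\begin{proof}
By Proposition \ref{twist}, in every Cayley tree the four twists are non-zero and have the same sign. So some edge of $A_v$ separates $\eta$ and $\eta'$ from $u^-$ and $u^+$, and hence from $A_u$.
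\end{proof}

\section{Twist quasimorphisms}

In this section and the next, $g$ is filling and not a proper power. Let $\cL$ be the set of all elements $\alpha(g)^{\pm1}$ with $\alpha\in\Aut(F)$, taken up to inversion. Different members $u,v$ of $\cL$ do not commute, and $\|u\|=\|v\|$. By Lemma \ref{overlap} their axes share fewer than $7$ periods of $u$ and fewer than $7$ periods of $v$.

Let $P\subset\partial F$ be the set of endpoints of axes of primitive elements. It is invariant under $\Aut(F)$ and contains no endpoint of the axis of a filling element.

\begin{defi}
Let $\gamma$ be an oriented ray or line in a Cayley tree, with its points at infinity in $P$. We say that $u\in\cL$ is \textit{long on $\gamma$} if the segment $A_u\cap\gamma$ is longer than $12$ periods of $u$.
\end{defi}

None of these segments contains another. Their initial points therefore come in the same order as their terminal points, and we order the long elements accordingly. We will repeatedly use the following consequence of Lemma \ref{overlap}.

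\begin{itemize}
\item[($*$)] Let $u$ and $v$ be long on $\gamma$. If $u$ comes after $v$, then the projection of $A_u$ to $A_v$ contains the terminal point of $A_v\cap\gamma$, and so lies within less than $7$ periods of $v$ from that point. If $u$ comes before $v$, the same holds for the initial point.
\end{itemize}

\begin{lemma}\label{finite}
For $\xi,\eta\in P$ and a Cayley tree $T$, only finitely many $u\in\cL$ satisfy $|\tau^T_u(\xi,\eta)|>24$.
\end{lemma}

\begin{proof}
We may assume $\xi\neq\eta$. The line $(\xi,\eta)$ consists of a finite segment $\sigma$ and two rays contained in axes of primitive elements. By Lemma \ref{overlap} each ray contains fewer than $7$ periods of $A_u$. So $\sigma$ contains a full period of $A_u$, and $u$ moves some vertex of $\sigma$ to another. Only finitely many elements of $F$ do this.
\end{proof}

\begin{lemma}\label{tripod}
Let $\xi_1,\xi_2,\xi_3\in P$ be distinct, and let $m$ be the centre of the tripod that they span in a Cayley tree $T$. Let $\cA_i$ be the ordered set of members of $\cL$ that are long on the ray from $m$ to $\xi_i$. If $u\in\cA_i$ is not the first member of $\cA_i$, then the other two points $\xi_j,\xi_k$ have the same projection to $A_u$ in every Cayley tree.
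\end{lemma}

\begin{proof}
Let $v$ be the first member of $\cA_i$, and let $I$ be the intersection of $A_v$ with the ray. Orient $A_v$ along the ray. The geodesics from $\xi_j$ and $\xi_k$ to the terminal point of $I$ both contain $I$. So $\xi_j$ and $\xi_k$ project to points of $A_v$ more than $12$ periods before that terminal point. By ($*$) they project more than $5$ periods before both $u^-$ and $u^+$. Now apply Lemma \ref{shield}.
\end{proof}

\begin{defi}
For a filling element $u$ and $\xi,\eta\in P$, put
\[
m_u(\xi,\eta)=\inf_T|\tau^T_u(\xi,\eta)|,
\]
where $T$ runs over all Cayley trees. If $m_u(\xi,\eta)>24$, then all the twists $\tau^T_u(\xi,\eta)$ have the same sign $\epsilon$ by Proposition \ref{twist}, and we define the \textit{weight}
\[
w_u(\xi,\eta)=\epsilon\,(m_u(\xi,\eta)-24).
\]
Otherwise we put $w_u(\xi,\eta)=0$.
\end{defi}

Weights are antisymmetric in $\xi$ and $\eta$. As no basis is preferred, $w_{\alpha(u)}(\alpha\xi,\alpha\eta)=w_u(\xi,\eta)$ for all $\alpha\in\Aut(F)$, and similarly for $m_u$. By Proposition \ref{twist}, for every $T$ the weight $w_u(\xi,\eta)$ lies between $0$ and $\tau_u^T(\xi,\eta)$ and differs from the latter by at most $29$.

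\begin{prop}\label{main}
Let $G$ contain $F$ as a normal subgroup. Let $\cO$ be the conjugacy class of $g$ in $G$, and assume $g^{-1}\notin\cO$. Then there is a homogeneous quasimorphism $\phi_g\colon G\to\R$ such that:
\begin{enumerate}
\item $D(\phi_g)\leq348$ and $\phi_g(g)=1$;
\item $\phi_g(h)=0$ if $h\in F$ is not filling;
\item $\phi_g(h)=0$ if $h\in F$ commutes with no element of $\cO$ and $\|h\|\leq\|g\|$.
\end{enumerate}
\end{prop}

\begin{proof}
Conjugation gives a homomorphism $G\to\Aut(F)$, and hence an action of $G$ on $P$. Different elements of $\cO$ define different members of $\cL$, because $g^{-1}\notin\cO$. For $\xi,\eta\in P$ set
\[
c(\xi,\eta)=\sum_{u\in\cO}w_u(\xi,\eta).
\]
The sum is finite by Lemma \ref{finite}, and $c$ is antisymmetric and $G$-invariant.

Fix a Cayley tree $T$ and distinct points $\xi_1,\xi_2,\xi_3\in P$. Put
\[
\Delta_u=w_u(\xi_1,\xi_2)+w_u(\xi_2,\xi_3)+w_u(\xi_3,\xi_1).
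\]
The three corresponding twists in $T$ add up to zero, so at most two of them are positive and at most two are negative. Passing to weights moves each of them towards zero by at most $29$. Hence $|\Delta_u|\leq58$.

Suppose that $\Delta_u\neq0$. Then one of the three lines contains more than $24$ periods of $A_u$, so $u$ belongs to one of the sets $\cA_i$ of Lemma \ref{tripod}. If $u$ were not the first member of $\cA_i$, that lemma would give $w_u(\xi_j,\xi_k)=0$ and $w_u(\xi_j,\xi_i)=w_u(\xi_k,\xi_i)$, so $\Delta_u=0$. Therefore $\Delta_u\neq0$ for at most three elements $u$, and Lemma \ref{cocycle} applies with $D=174$. Let $\phi_g$ be the resulting homogeneous quasimorphism. Its defect is at most $348$ by Lemma \ref{homog}.

It remains to compute the values. Let $h\neq1$ be either $g$ or an element as in the second or third part. Every $u\in\cO$ with $u\neq h$ fails to commute with $h$. By Lemma \ref{overlap}, $A_h$ contains fewer than $7$ periods of $A_u$ for each such $u$. Choose $\xi\in P\setminus\{h^\pm\}$. The ray $r$ from $A_h$ to $\xi$ consists of a finite segment $\sigma$ followed by a ray in the axis of a primitive element. For $k\geq1$ the line $(\xi,h^k\xi)$ is the union of $r$, a segment of $A_h$, and $h^kr$. So for $u\neq h$, fewer than $21$ periods of $A_u\cap(\xi,h^k\xi)$ lie outside $\sigma\cup h^k\sigma$.

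If such an element $u$ has non-zero weight, then $\sigma$ or $h^k\sigma$ contains a full period of $A_u$. The number of these $u$ is bounded independently of $k$, and each has weight at most twice the length of $\sigma$ in absolute value. Their total contribution to $c(\xi,h^k\xi)$ is thus bounded. This proves the second and third parts. For $h=g$ there is one further term. Since $\tau^T_g(\xi,g^k\xi)=k$ in every tree, it equals $k-24$ for $k>24$. Hence $\phi_g(g)=1$.
\end{proof}

\section{Code quasimorphisms}

We now record the twists in order instead of adding them up. Following Karlhofer \cite{Kar}, we count disjoint occurrences of patterns in the resulting sequence of integers and subtract the count for the reversed sequence. Counting functions of this type originate in \cite{Bro,EF}.

\begin{defi}
Let $\xi,\eta\in P$. List the members $u\in\cL$ with $m_u(\xi,\eta)\geq50$ in their order along the line from $\xi$ to $\eta$, and replace each by the positive integer
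\[
\left\lfloor \frac{m_u(\xi,\eta)}{100}+\frac12\right\rfloor.
\]
The resulting finite sequence is $\code(\xi,\eta)$. We write $\overline{C}$ for the reverse of a sequence $C$, so that $\code(\eta,\xi)=\overline{\code(\xi,\eta)}$.
\end{defi}

\begin{lemma}\label{order}
The code does not depend on the Cayley tree used to order it. Hence $\code(\alpha\xi,\alpha\eta)=\code(\xi,\eta)$ for all $\alpha\in\Aut(F)$.
\end{lemma}

\begin{proof}
Suppose that $u$ comes after $v$ in $T$ and before $v$ in $T'$. By ($*$) we have $|\tau^T_v(u^+,\eta)|<7$ and $|\tau^{T'}_v(\xi,u^+)|<7$. Proposition \ref{twist} then gives $|\tau^T_v(\xi,\eta)|<19$, which contradicts $m_v(\xi,\eta)\geq50$.
\end{proof}

\begin{defi}
Let $Z$ be a set of non-empty finite sequences of positive integers. For a finite sequence $C$, let $\theta_Z(C)$ be the largest number of pairwise disjoint blocks of consecutive entries of $C$ that belong to $Z$. Put
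\[
c_Z(\xi,\eta)=\theta_Z(\code(\xi,\eta))-\theta_Z(\code(\eta,\xi)).
\]
\end{defi}

\begin{prop}\label{codeqm}
For every $Z$ there is a homogeneous quasimorphism $\phi_Z$ on $\Aut(F)$ of defect at most $12$ such that $|\phi_Z(\alpha)-c_Z(\xi,\alpha\xi)|\leq6$ for all $\alpha\in\Aut(F)$ and $\xi\in P$.
\end{prop}

\begin{proof}
Take $\xi_1,\xi_2,\xi_3$ and $\cA_1,\cA_2,\cA_3$ as in Lemma \ref{tripod}. Every element that contributes to $\code(\xi_i,\xi_j)$ lies in $\cA_i\cup\cA_j$. A member of $\cA_j$ other than the first meets the tripod only in the $j$-th leg. By Lemma \ref{tripod} it makes the same contribution to $\code(\xi_i,\xi_j)$ and to $\code(\xi_k,\xi_j)$. Let $C_j$ be the sequence of these contributions, read away from the centre. Then
\[
\code(\xi_i,\xi_j)=\overline{C_i}\,D_{ij}\,C_j,
\]
where $D_{ij}$ has at most two entries. In a family of disjoint blocks, at most two lie neither in $\overline{C_i}$ nor in $C_j$. So $\theta_Z(\code(\xi_i,\xi_j))$ exceeds $\theta_Z(\overline{C_i})+\theta_Z(C_j)$ by $0$, $1$ or $2$.

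With $t_j=\theta_Z(C_j)-\theta_Z(\overline{C_j})$ we obtain $|c_Z(\xi_i,\xi_j)-(t_j-t_i)|\leq2$. By Lemma \ref{order} we may apply Lemma \ref{cocycle} with $D=6$, and Lemma \ref{homog} completes the proof.
\end{proof}

\section{Applications of twist quasimorphisms}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $g=g_0^k$ with $k\geq1$ and $g_0\in F$ not a proper power in $F$. Then $g_0$ is filling and is not conjugate in $G$ to its inverse. The quasimorphism $\phi_{g_0}$ of Proposition \ref{main} takes the value $k$ on $g$ and has the other stated properties. The bound for $\scl_G(g)$ follows from Lemma \ref{bavard}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{chains}]
We simplify $c$ without changing the value of any homogeneous Aut-invariant quasimorphism on it. Replace each element by the appropriate multiple of its root. Discard the elements that are not filling or are inverted by an automorphism, which is allowed by Example \ref{vanish} and Lemma \ref{bavard}. Then collect the terms that lie in the same $\Aut(F)$-orbit up to inversion.

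If no term remains, the first alternative holds. Otherwise we are left with a sum $\sum l_jh_j$, where the $l_j$ are non-zero integers and no $h_j$ is an automorphic image of $h_i^{\pm1}$ for $i\neq j$. Number the terms so that $\|h_1\|$ is maximal, and apply Proposition \ref{main} to $h_1$ with $G=\Aut(F)$. As the $h_j$ are not proper powers, no $h_j$ with $j\neq1$ commutes with an automorphic image of $h_1$. Hence $\phi_{h_1}(c)=l_1$, and one of $\pm\phi_{h_1}$ is as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
Let $u^N\neq v^N$ be two of the cyclically reduced words, where $u$ and $v$ are automorphic images of $g^{\pm1}$. If $v=u^{-1}$, the words begin with different letters. Otherwise $u$ and $v$ do not commute, and a common prefix of the two words labels a segment of $A_u\cap A_v$. By Lemma \ref{overlap} its length is less than $7|u|_T\leq|u^N|_T/6$. This is the condition $C'(1/6)$.

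By Greendlinger's lemma \cite[Chapter V]{LS}, a non-trivial cyclically reduced word $h$ in the normal closure contains more than half of one of the relators. So $A_h$ contains more than $21$ periods of the axis of some filling element $u$. If $h$ commutes with $u$, then $h$ is filling. If it does not, then $h$ is filling by Lemma \ref{overlap}.
\end{proof}

\section{Aut-invariant stable commutator length}

\begin{proof}[Proof of Theorem \ref{T1}]
The vanishing statement is Example \ref{vanish}. In the remaining case apply Theorem \ref{T2} with $G=\Aut(F)$. The restriction of $\phi$ to $F$ is homogeneous and Aut-invariant, has defect at most $348$, and satisfies $\phi(g)\geq1$. Lemma \ref{bavard} gives $\scl_{\Aut}(g)\geq1/696$.
\end{proof}

For Theorem \ref{T3}, let $a_1,\dots,a_n$ be the basis that defines word length and let $T$ be its Cayley tree. We use the codes associated with the element $g=a_1^2\cdots a_n^2$ of Example \ref{squares}, and the point $\xi=a_2^+\in P$. We call the positive words
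\begin{align*}
W&=a_1\,g^{100}\,a_1\,g^{200}\,a_1\,g^{400}\,a_1\,g^{500}\,a_1\,g^{300}\,a_1^3,\\
W'&=a_1\,g^{100}\,a_1\,g^{200}\,a_1\,g^{500}\,a_1\,g^{400}\,a_1\,g^{300}\,a_1^3
\end{align*}
\textit{markers}. They have the same length and the same first and last letters.

\begin{lemma}\label{markers}
Let $h=h_1Wh_2$ be a reduced word of length $L$ and put $h'=h_1W'h_2$. Then there are sequences $B$ and $C$ such that
\[
\code(\xi,h\xi)=B\,(1,2,4,5,3)\,C,\qquad \code(\xi,h'\xi)=B\,(1,2,5,4,3)\,C,
\]
where the five middle entries come from the five displayed powers of $g$ in the marker. Both codes have at most $L$ entries.
\end{lemma}

\begin{proof}
The line $(\xi,h\xi)$ is labelled by the reduced form of $a_2^{-\infty}\,h\,a_2^{\infty}$. The reduction does not affect the marker, which begins and ends with $a_1$. Each displayed power $g^i$ is preceded by $a_1$ and followed by $a_1^3$. It therefore lies on the axis of a conjugate of $g$ that meets the line in exactly $i+1/n$ periods. By Proposition \ref{twist} this conjugate contributes the entry $i/100$.

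Consecutive segments among these five overlap. The segment of a long element between two of them would be covered by those two, and so would be shorter than $14$ of its own periods. Hence the five entries are consecutive in the code. The same holds for $h'$.

Let $v$ be the conjugate of $g$ given by the power $g^{100}$. The lines $(\xi,h\xi)$ and $(\xi,h'\xi)$ agree until after they leave $A_v$. So the long elements $u$ that come before $v$ are the same on both lines. By ($*$) and Lemma \ref{shield}, the points $h\xi$ and $h'\xi$ have the same projection to each such $A_u$ in every Cayley tree. Thus $m_u(\xi,h\xi)=m_u(\xi,h'\xi)$, which gives the common part $B$. For the common part $C$, translate the first line by $h'h^{-1}$ and argue in the same way from the other end, using the power $g^{300}$.

Finally, the segment of a contributing element has fewer than $7$ periods in each of the two outer rays labelled by $a_2^{\pm1}$. So it has more than $7$ periods in the remaining part of the line, which has at most $L$ edges. These restricted segments are not nested in one another, so they begin with different edges.
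\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Calegari and Walker \cite{CW} proved that $\scl_F(h)\log L/L$ converges in probability to $\log(2n-1)/6$. Only the first inequality remains. By a theorem of Sharp \cite[Theorem 1]{Sha}, for even $L$ the proportion of reduced words of length $L$ that lie in $[F,F]$ is asymptotic to a positive multiple of $L^{-n/2}$. It therefore suffices to show that the first inequality fails with probability $O(L^{-n})$ for a uniformly random reduced word $h$ of length $L$.

Cut $h$ into consecutive slots of length $|W|+1$, ignoring a remainder. Call a slot \textit{marked} if it consists of one letter followed by a marker. Given all earlier letters, each slot is marked with probability bounded below by a positive constant depending only on $n$. So there is $\delta=\delta(n)>0$ such that at least $\delta L$ slots are marked, outside an event of exponentially small probability.

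Condition on the set of marked slots, assumed to have at least $\delta L$ members, and on all letters outside their markers. The choices between $W$ and $W'$ in these slots are then independent and uniform. By Lemma \ref{markers}, the sequence $\code(\xi,h\xi)$ has a fixed length, which is at most $L$. Each marked slot gives a block $(1,2,x,y,3)$ at a fixed position, where $(x,y)$ is $(4,5)$ or $(5,4)$. We call the positions of these entries $x,y$ \textit{variable}. The entries at all other positions are fixed.

Put $k=\lceil(n+2)\log_2L\rceil$ and form $q=\lfloor\delta L/k\rfloor$ disjoint groups of $k$ consecutive marked slots. Let $z_1,\dots,z_q$ be the blocks of the code spanned by these groups. We claim that $\overline{z_i}$ occurs at a given position of the code with probability at most $2^{-k}$.

In such an occurrence, each variable pair $x,y$ of $z_i$ is matched with the two middle entries of a block $(3,y,x,2)$. These entries form a maximal run of entries from $\{4,5\}$, and the run is preceded by a $3$. The run containing a variable position is always preceded by a $2$. So the two matched positions are not variable. Their fixed entries determine all $k$ choices in the $i$-th group, which proves the claim.

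It follows that with probability at least $1-L^22^{-k}\geq1-L^{-n}$, none of the $\overline{z_i}$ occurs in $\code(\xi,h\xi)$. For such an $h$, the set $Z=\{z_1,\dots,z_q\}$ satisfies $c_Z(\xi,h\xi)\geq q$. Proposition \ref{codeqm} and Lemma \ref{bavard} give
\[
\scl_{\Aut}(h)\geq\frac{q-6}{24},
\]
which is at least $c_nL/\log L$ for a suitable $c_n>0$ and all large $L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bav} C. Bavard, \textit{Longueur stable des commutateurs}, Enseign. Math. 37 (1991).

\bibitem{BBW} M. Bestvina, M. R. Bridson and R. D. Wade, \textit{On the geometry of the free factor graph for $\Aut(F_N)$}, Groups Geom. Dyn. (2025).

\bibitem{BBF1} M. Bestvina, K. Bromberg and K. Fujiwara, \textit{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. 122 (2015).

\bibitem{BBF2} M. Bestvina, K. Bromberg and K. Fujiwara, \textit{Stable commutator length on mapping class groups}, Ann. Inst. Fourier 66 (2016).

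\bibitem{BM} M. Brandenbursky and M. Marcinkowski, \textit{Aut-invariant norms and Aut-invariant quasimorphisms on free and surface groups}, Comment. Math. Helv. 94 (2019).

\bibitem{Bro} R. Brooks, \textit{Some remarks on bounded cohomology}, in Riemann surfaces and related topics, Ann. of Math. Stud. 97, Princeton Univ. Press, 1981.

\bibitem{Cal} D. Calegari, \textit{scl}, MSJ Memoirs 20, Mathematical Society of Japan, 2009.

\bibitem{CF} D. Calegari and K. Fujiwara, \textit{Stable commutator length in word-hyperbolic groups}, Groups Geom. Dyn. 4 (2010).

\bibitem{CW} D. Calegari and A. Walker, \textit{Random rigidity in the free group}, Geom. Topol. 17 (2013).

\bibitem{CP} M. Clay and A. Pettet, \textit{Relative twisting in Outer space}, J. Topol. Anal. 4 (2012).

\bibitem{DH} A. J. Duncan and J. Howie, \textit{The genus problem for one-relator products of locally indicable groups}, Math. Z. 208 (1991).

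\bibitem{EF} D. B. A. Epstein and K. Fujiwara, \textit{The second bounded cohomology of word-hyperbolic groups}, Topology 36 (1997).

\bibitem{FW} F. Fournier-Facio and R. D. Wade, \textit{Aut-invariant quasimorphisms on groups}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{GH} A. Genevois and C. Horbez, \textit{Acylindrical hyperbolicity of automorphism groups of infinitely ended groups}, J. Topol. 14 (2021).

\bibitem{HO} M. Hull and D. Osin, \textit{Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. 13 (2013).

\bibitem{Kar} B. Karlhofer, \textit{Aut-invariant quasimorphisms on free products}, arXiv preprint, 2021.

\bibitem{KK} M. Kawasaki and M. Kimura, \textit{$\hat G$-invariant quasimorphisms and symplectic geometry of surfaces}, Israel J. Math. 247 (2022).

\bibitem{KKMMM} M. Kawasaki, M. Kimura, S. Maruyama, T. Matsushita and M. Mimura, \textit{Coarse geometry of stable mixed commutator length I: duality and functional analysis on chains}, arXiv:2605.19843.

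\bibitem{LS} R. C. Lyndon and P. E. Schupp, \textit{Combinatorial group theory}, Springer, 1977.

\bibitem{Sha} R. Sharp, \textit{Local limit theorems for free groups}, Math. Ann. 321 (2001).

\bibitem{Sko} R. Skora, \textit{Deformations of length functions in groups}, preprint, 1989.

\bibitem{Sta} J. R. Stallings, \textit{Topology of finite graphs}, Invent. Math. 71 (1983).

\end{thebibliography}
\end{document}
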